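\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\La}{\Lambda}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{The largest cluster of the planar random-cluster model below the critical window}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the random-cluster model on $\Z^2$ with cluster weight $q\in[1,4]$, which includes bond percolation and the FK-Ising model, in a box of radius $n$. The edge weight may approach its critical value from below at any speed for which the correlation length $\xi$ is $o(n)$. In this whole regime we prove that the largest cluster has $(2+o(1))\zeta^{-1}\log(n/\xi)$ vertices, where $\zeta$ is the decay rate of the cluster size, and that it has Gumbel fluctuations of order $\zeta^{-1}$. We also obtain a rate of convergence, the asymptotic variance, and a Poisson limit for the sizes and positions of the largest clusters. For percolation, the order of magnitude was found by Borgs, Chayes, Kesten and Spencer, and the limit law was predicted by Bazant. The main step is a ratio limit theorem for cluster sizes which is uniform near the critical point.
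\end{abstract}

\section{Introduction}

This paper concerns the largest cluster of a slightly subcritical percolation model in a large box. Questions of this kind go back to Erd\H{o}s and R\'enyi \cite{ER}, and on the complete graph they have a full answer. As long as the edge probability stays below the critical window, the size of the largest component is concentrated and has Gumbel fluctuations (see \L uczak \cite{Luc} and Bollob\'as and Riordan \cite{BoR}).

The corresponding theory on the lattice was started by Borgs, Chayes, Kesten and Spencer \cite{BCKS2}. For bond percolation in a planar box of radius $n$, being below the window means that the correlation length $\xi$ is much smaller than $n$. They proved that the largest cluster then has size of order $s\log(n/\xi)$, where $s$ is the typical volume of a critical cluster of diameter $\xi$. On the basis of a renormalization argument and of simulations for site percolation, Bazant \cite{Baz} predicted much more. When $1\ll\xi\ll n$, the standard deviation should be of order $s$ only, and the standardized size should have the Gumbel law. For a \emph{fixed} subcritical parameter, a discrete version of this law was proved by van der Hofstad and Redig \cite{HR} and van der Hofstad and Kager \cite{HK}, and the second paper also covers random-cluster models. As far as we know, neither the leading constant nor the fluctuations have been determined in the full regime of \cite{BCKS2}.

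We settle both questions for every planar random-cluster model with $1\le q\le4$. These are the values of $q\ge1$ for which the correlation length diverges, and $q=1$ is bond percolation. The model is defined in Section \ref{sec:model}, and here we only introduce what the statement requires. For $p<p_c(q)$ let $\phi$ be the infinite-volume measure, and let $|K_0|$ be the number of vertices in the cluster of the origin. Write $\La_r=[-r,r]^2\cap\Z^2$ and $\pi(r)=\phi(0\lra\partial\La_r)$, and set
\begin{equation}\label{eq:rates}
\frac1\xi=-\lim_{r\to\infty}\frac{\log\pi(r)}r,\qquad
\zeta=-\lim_{k\to\infty}\frac{\log\phi(|K_0|\ge k)}k,\qquad L=\lceil\xi\rceil .
\end{equation}
The number per site of clusters of size at least $k$, and the size at which we expect one such cluster in $\La_n$, are
\[
\rho(k)=\phi\big[|K_0|^{-1}\mathbf 1_{\{|K_0|\ge k\}}\big],\qquad
a_n=\min\{k\in\mathbb N:|\La_n|\rho(k)\le1\}.
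\]
Let $W_n$ be the size of the largest cluster under the free measure $\phi_n$ on $\La_n$. The \emph{root} $o(K)$ of a finite cluster $K$ is its lexicographically smallest vertex.

\begin{theorem}\label{thm:main}
Fix $q\in[1,4]$. There are $c,C>0$, depending only on $q$, with the following property. Let $p=p_n<p_c$ be such that $p_n\to p_c$ and $n/L\to\infty$, and put $h=\log(n/L)$. Then for all large $n$,
\begin{equation}\label{eq:main1}
c\le \zeta L^2\pi(L)\le C,\qquad |\zeta a_n-2h|\le Ch^{5/6},
\end{equation}
and
\begin{equation}\label{eq:main2}
\sup_{z\in\R}\Big|\phi_n\big(\zeta(W_n-a_n)\le z\big)-\exp(-e^{-z})\Big|\le C\big(h^{-c}+L^{-c}\big).
\end{equation}
Furthermore, with $\gamma$ denoting Euler's constant,
\begin{equation}\label{eq:main3}
\zeta\big(\phi_n[W_n]-a_n\big)\to\gamma,\qquad \zeta^2\,\mathrm{Var}_{\phi_n}(W_n)\to\pi^2/6 .
\end{equation}
Finally, the points $\big(o(K)/n,\ \zeta(|K|-a_n)\big)$, where $K$ runs over the clusters in $\La_n$, converge in distribution to a Poisson process on $[-1,1]^2\times(-\infty,\infty]$ with intensity $\frac14\,dy\otimes e^{-z}dz$.
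\end{theorem}

\noindent{\bf Remarks:} It follows that $\zeta W_n/\log(n/\xi)\to2$ and $W_n/\phi_n[W_n]\to1$ in probability.

The ratio $n/L$ may diverge arbitrarily slowly. It has to diverge, since already for $q=1$ the largest cluster is not concentrated inside the window \cite{BCKS2}. The condition $p_n\to p_c$ is also needed for a continuous limit, because $\zeta W_n$ takes values in $\zeta\Z$.

\medskip

The arguments for fixed $p$ do not carry over. They rest on pattern theorems in the tradition of Kesten \cite{Kes63} and Madras \cite{Mad}, in which a cluster is changed on a bounded number of edges at a time. Near criticality this runs into two difficulties.
\begin{itemize}
\item[(i)] Joining two clusters at a prescribed edge costs a power of $L$. The events of interest have probability about $(n/L)^{-2}$ per box of side $L$, and this may be far larger than the cost of a single such operation.
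\item[(ii)] Resampling microscopic patterns changes the size of a cluster with $k$ vertices by about $\sqrt k$. We need to change it by about $1/\zeta$, and $k$ is only of order $h/\zeta$.
\end{itemize}

The proof therefore works at scales comparable to $L$, and it has three steps. First, we show that the exponential rate $\zeta$ is already accurate once $\zeta k$ is large, uniformly in $p$. Second, we prove a macroscopic pattern theorem: a large cluster contains many open circuits, at a scale which is small compared with $L$. The volumes attached inside these circuits are conditionally independent. This device was used at criticality by van den Berg and Conijn \cite{vdBC}, and we combine it with the exponential tilting of Bahadur and Ranga Rao \cite{BR} to get a ratio limit theorem for $\rho$. Third, a second moment bound shows that the largest clusters are far apart, after which they decouple. This last scheme is standard in extreme value problems. It was used for cover times by Belius \cite{Bel} and, with a diverging correlation length, by Broman and Camia \cite{BC}.

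The rest of the paper is organized as follows. Section \ref{sec:model} introduces the model and the known results that we use. Section \ref{sec:volume} compares the volume of a cluster with its extent. The first two steps are carried out in Sections \ref{sec:tail} and \ref{sec:ratio}, and Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Section \ref{sec:examples} contains two examples and a short discussion. Four lemmas of a routine nature are proved in Appendix \ref{app}.

\section{The random-cluster model}\label{sec:model}

Let $D$ be a finite subgraph of $\Z^2$. A boundary condition is a partition of $\partial D$. The random-cluster measure gives a set $\omega$ of open edges a weight proportional to $(p/(1-p))^{|\omega|}q^{k(\omega)}$, where $k(\omega)$ is the number of components after the vertices in each class of the partition have been identified. The free and wired measures are $\phi_D^0$ and $\phi_D^1$, and $\phi_n=\phi^0_{\La_n}$. For $p<p_c=\sqrt q/(1+\sqrt q)$ they have a common infinite-volume limit $\phi$, and $\xi<\infty$ \cite{BD1}. For $q\le4$ we have $\xi\to\infty$ as $p\uparrow p_c$ \cite{DST,DM}.

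We use the FKG inequality, the domain Markov property, finite energy, and monotonicity in $p$ and in the boundary condition (see \cite{Gri}). They have the following consequence.
\begin{itemize}
\item[(E)] Condition $\phi$ on the clusters of finitely many vertices, and then close all edges of these clusters. The resulting configuration is stochastically dominated by $\phi$.
\end{itemize}
Indeed, the rest of the lattice carries the free measure. Let $Q$ count the clusters which meet a given finite set and have a given property that is preserved when a cluster is enlarged. By revealing clusters one at a time and using (E), we get
\begin{equation}\label{eq:geom}
\phi(Q\ge k)\le\phi(Q\ge1)^k,\qquad k\ge1 .
\end{equation}

From now on $q\in[1,4]$ is fixed, and $p\in[p_c/2,p_c)$ is such that $L$ exceeds a large constant. Constants $c,C$ depend only on $q$, and $C_t$ may also depend on $t$. They may change from line to line. Distances are in the supremum norm, and $\La_r(u)=u+\La_r$. The one deep result that we need is the following crossing estimate.

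\begin{theorem}[Duminil-Copin and Manolescu \cite{DM}]\label{thm:RSW}
For every $A\ge1$ there is $c(A)>0$ such that the following holds for $1\le r\le AL$. Take a lattice rectangle with side lengths in $[r/A,Ar]$, and condition on any states of the edges at distance more than $r/A$ from it. Then the probability of an open crossing in a prescribed direction lies in $[c(A),1-c(A)]$.
\end{theorem}

In \cite[Section 2]{DM} this is given below the characteristic length, which is comparable to $\xi$ by \cite[Theorem 1.3]{DM}. Passing to a fixed multiple of that length only changes the aspect ratio. The upper bound holds for all $r\ge1$, by comparison with the critical model \cite{DST}.

Let $O_r(u)$ be the event that an open circuit in $\La_{3r}(u)\setminus\La_{2r}(u)$ surrounds $\La_{2r}(u)$, and write $O_r=O_r(0)$. Theorem \ref{thm:RSW} and the FKG inequality show that, whatever the states of the edges in $\La_r$ and outside $\La_{4r}$,
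\begin{equation}\label{eq:circ}
\phi(O_r\mid\cdot)\ge c\quad(r\le10L),\qquad
\phi(\La_{2r}\not\lra\partial\La_{3r}\mid\cdot)\ge c\quad(r\ge1).
\end{equation}
The next two lemmas are standard consequences. Their proofs are in Appendix \ref{app}.

\begin{lemma}\label{lem:mix}
\begin{itemize}
\item[(a)] If $f\ge0$ is an increasing function of the edges of $\La_r$, then $\phi^1_{\La_{4r}}[f]\le C\phi^0_{\La_{4r}}[f]$.
\item[(b)] For $m\ge1$ we have $\phi^1_{\La_{4mL}}(\La_L\lra\partial\La_{mL})\le Ce^{-cm}$.
\item[(c)] Let $D'\subset D$ be boxes, where $D$ has side at most $RL$ and $D'$ is at distance at least $bL$ from $\partial D$. Suppose that $\varepsilon:=CR^2e^{-cb}\le1/2$. Then $\phi_D^1[f]\le2\phi[f]$ for every increasing function $f\ge0$ of the edges of $D'$. Moreover, under any boundary condition on $D$, the law of these edges is within total variation distance $2\varepsilon$ of their law under $\phi$.
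\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:arm}
There is $\alpha\in(0,1)$, depending only on $q$, such that for $1\le r\le R\le10L$,
\[
\phi(\La_r\lra\partial\La_R)\ge c(r/R)^\alpha,\qquad \pi(R)\ge c(r/R)^\alpha\pi(r).
\]
\end{lemma}

We write $s(r)=r^2\pi(r)$ and $s=s(L)$. By Lemma \ref{lem:arm} we have $s\ge cL$, and
\begin{equation}\label{eq:sr}
(r/L)^2\le s(r)/s\le C(r/L)^{2-\alpha},\qquad 1\le r\le L .
\end{equation}

\section{Volume estimates}\label{sec:volume}

We partition $\Z^2$ into \emph{blocks} $B_z=Lz+\{0,\dots,L-1\}^2$, $z\in\Z^2$. Let $N(K)$ be the number of blocks that a cluster $K$ meets. The aim of this section is to show that $N(K)$ is of order $x$ for a typical cluster of size at least $xs$. We often use that at most $C^m$ connected sets of $m$ blocks contain $B_0$.

Let $V_r(u)$ be the number of $v\in\La_r(u)$ such that $v\lra\partial\La_r(v)$. Let $\cN$ be the number of blocks connected to $B_0$. The following two lemmas are proved in Appendix \ref{app}. For percolation, bounds like the first are due to Nguyen \cite{Ngu}, Borgs, Chayes, Kesten and Spencer \cite{BCKS1} and Kiss \cite{Kiss}.

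\begin{lemma}\label{lem:V}
For every $t>0$ and $r\le7L$ we have $\phi[e^{tV_r(0)/s(r)}]\le C_t$. If $r\le L$ and $I\subset\Z^2$ is finite, then
\[
\phi\Big[\exp\Big(\frac t{s(r)}\sum_{z\in I}V_r(Lz)\Big)\Big]\le C_t^{|I|}.
\]
\end{lemma}

\begin{lemma}\label{lem:N}
For $m\ge1$ we have $\phi(\cN\ge m)\le Ce^{-cm}$.
\end{lemma}

For $r\le L$, the number of vertices of $\La_r$ connected to $\partial\La_{3r}$ is at most $V_r(0)$, and its mean is at least $r^2\pi(4r)\ge cs(r)$. The Paley--Zygmund and FKG inequalities therefore give a constant $c_1>0$ such that
\begin{equation}\label{eq:Ar}
\phi(A_r)\ge c,\qquad A_r:=O_r\cap\big\{\#\{v\in\La_r:v\lra\partial\La_{3r}\}\ge c_1s(r)\big\}.
\end{equation}
The event $A_r$ is increasing and depends on the edges of $\La_{3r}$. When it occurs, all the counted vertices are connected to the circuit.

Write $H[\mathcal P]$ for the expected number of clusters which meet $B_0$ and have property $\mathcal P$. We will use two versions of the tail of the cluster size,
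\[
G(x)=\phi(\text{some cluster of size at least $xs$ meets }B_0),\qquad F(x)=L^2\rho(xs).
\]
By translation invariance, $F(x)$ is the expected number of clusters of size at least $xs$ rooted in $B_0$. We call a vertex $v$ \emph{long} if $v\lra\partial\La_{7L}(v)$. The block $B_z$ contains at most $V_L(Lz)$ long vertices, and every vertex of a cluster of diameter at least $14L$ is long.

\begin{proposition}\label{prop:regular}
There are constants $\beta,M,x_0>0$ such that for $x\ge x_0$,
\begin{gather}
e^{-Cx}\le G(x)\le Ce^{-cx},\label{eq:apriori}\\
H\big[|K|\ge xs,\ N(K)\notin[\beta x,Mx]\big]\le e^{-x}G(x),\label{eq:regular}\\
G(x)/(2Mx)\le F(x)\le H[|K|\ge xs]\le2G(x).\label{eq:FG}
\end{gather}
\end{proposition}

\begin{proof}
Suppose that the translates of $A_L$ by $(3iL,0)$, $0\le i<j$, all occur. Consecutive circuits intersect, so a cluster of size at least $c_1js$ meets $\La_L$. Since nine blocks cover $\La_L$, the FKG inequality gives $G(c_1j)\ge c^j/9$. This proves the lower bound in \eqref{eq:apriori}. By Lemma \ref{lem:N} and \eqref{eq:geom},
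\begin{equation}\label{eq:HN}
H[N(K)\ge m]\le Ce^{-cm}\qquad\text{for }m\ge C .
\end{equation}

We claim that for every $t\ge1$ there is $\beta>0$ such that
\begin{equation}\label{eq:dense}
H[|K|\ge xs,\ N(K)\le\beta x]\le C_te^{-tx},\qquad x\ge1 .
\end{equation}
Consider first clusters of diameter at least $14L$. Let $I$ index a connected set of at most $\beta x$ blocks containing $B_0$, and put $V=\sum_{z\in I}V_L(Lz)$. The number of relevant clusters inside these blocks is at most $(V/s)\mathbf 1_{\{V\ge xs\}}\le e^{-(t+1)x}e^{(t+2)V/s}$. Lemma \ref{lem:V} and a sum over $I$ bound their contribution by $C_t^{\beta x}e^{-(t+1)x}$. This suffices if $\beta$ is small.

Every remaining cluster has diameter in $[2r,4r)$ for some $r\in\{1,2,4,\dots\}$ with $r\le7L$. Each of its vertices is connected to distance $r$, and it lies in one of $C(L/r)^2$ translates of $\La_{5r}$. Cover such a translate by $25$ translates of $\La_r$, and argue as above using H\"older's inequality. Since $s/s(r)\ge cL/r$, the contribution is at most $C_{t'}(L/r)^2\exp(-ct'xL/r)$ for every $t'>0$. Taking $t'$ large and summing over $r$ proves \eqref{eq:dense}.

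Now take $t$ and $M$ large compared with the constant in the lower bound of \eqref{eq:apriori}. Then \eqref{eq:HN} and \eqref{eq:dense} give \eqref{eq:regular} and the upper bound in \eqref{eq:apriori}. The last inequality in \eqref{eq:FG} follows from \eqref{eq:geom}, and the middle one is clear. By translation invariance, $H[|K|\ge xs,\ N(K)\le Mx]$ is the expected sum of $N(K)$ over such clusters rooted in $B_0$. Hence $G(x)\le MxF(x)+e^{-x}G(x)$, which gives the first inequality.
\end{proof}

We call $K$ \emph{$x$-regular} if $|K|\ge xs$ and $\beta x\le N(K)\le Mx$. We increase $x_0$ when necessary. In particular, an $x$-regular cluster has diameter more than $14L$, and such a cluster meets $B_0$ with probability at least $G(x)/2$.

\section{Tail estimates}\label{sec:tail}

In this section we identify the exponential rate of $G$, with an error that does not depend on $p$.

\begin{proposition}\label{prop:tail}
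The limit $\zeta$ in \eqref{eq:rates} exists, and $\lambda:=\zeta s$ lies in $[c,C]$. For $x\ge x_0$,
\begin{equation}\label{eq:tail}
\exp(-\lambda x-Cx^{5/6})\le G(x)\le Cx^4e^{-\lambda x},
\end{equation}
and the same bounds hold for $F$.
\end{proposition}

We need two lemmas. The first is a version at scale $L$ of the concatenation argument of Kunz and Souillard \cite{KS}.

\begin{lemma}\label{lem:glue}
For $x\ge x_0$ and integers $j\ge1$ we have $G(jx)\ge(cx^{-4}G(x))^j$.
\end{lemma}

\begin{proof}
For an $x$-regular cluster meeting $B_0$, choose a leftmost and a rightmost block among those that it meets. There are at most $Cx^4$ possible pairs. After a translation, we thus find $w=(w_1,w_2)$ with $w_1\ge0$ such that the following increasing event has probability at least $cx^{-4}G(x)$. There is a connected open subgraph of the strip $[0,(w_1+1)L)\times\R$ which has at least $xs$ vertices, has diameter more than $6L$, and meets $B_0$ and $B_w$.

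Put $u=L(w_1+1,w_2)$. Suppose that the translates of this event by $iu$, $0\le i<j$, occur, together with $O_L(iu)$, $1\le i<j$. The $j$ subgraphs lie in disjoint strips. Those with indices $i-1$ and $i$ both meet $\La_L(iu)$ and leave $\La_{3L}(iu)$, so the circuit joins them. The FKG inequality and \eqref{eq:circ} finish the proof.
\end{proof}

Since $G$ is decreasing, Lemma \ref{lem:glue} shows that for every $x\ge x_0$,
\[
\limsup_{y\to\infty}-y^{-1}\log G(y)\le-x^{-1}\log\big(cx^{-4}G(x)\big).
\]
Hence $\lambda=\lim_y-y^{-1}\log G(y)$ exists, and the upper bound in \eqref{eq:tail} holds. By \eqref{eq:apriori}, $\lambda\in[c,C]$. Since $\phi(|K_0|\ge k)\le G(k/s)\le L^2\phi(|K_0|\ge k)$, the limit $\zeta$ exists and equals $\lambda/s$.

The second lemma shows that a rate close to $\lambda$ is seen at a scale which is bounded uniformly in $p$.

\begin{lemma}\label{lem:scale}
There is a constant $A$ such that for every integer $R\ge C$ there is an integer $y\in[\sqrt R,CR^2]$ with
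$G(y)\ge c\exp\big(-(\lambda+A/\sqrt R)y\big)$.
\end{lemma}

\begin{proof}
Put $t=\lambda+A/\sqrt R$ and $b=\lceil\sqrt R\rceil$. We assume $R\ge A^2$, so that $t\le\lambda+1$ and the constants below do not depend on $A$. Let $U$ be the number of long vertices of $\La_{RL}$ connected to $B_0$, and let $\cZ=\phi[e^{tU/s}]$. We first prove that
\begin{equation}\label{eq:Z}
\log\cZ\ge(cA-C)\sqrt R .
\end{equation}

There are $R^2$ ways to tile the plane by a grid of squares of $R\times R$ blocks. The \emph{core} of a square is obtained by removing its $b$ outer layers of blocks. Its \emph{rim} is the outermost layer of the core. A given block lies outside the cores for a fraction at most $4b/R$ of the tilings, and in a rim for a fraction at most $4/R$.

Keep $p$ and $R$ fixed, let $x$ be very large, and let $K$ be an $x$-regular cluster meeting $B_0$. By Markov's inequality there is a tiling for which at least $(1-12b/R)xs$ vertices of $K$ lie in cores, and the set $I$ of rim blocks met by $K$ has at most $12Mx/R$ elements. The blocks met by $K$ can be visited by a walk of at most $2Mx$ steps, and any $R$ consecutive positions of this walk lie in at most four squares. Thus, for some $m=\lceil Cx/R\rceil$, the set $I$ has at most $m$ elements and lies in a connected set of at most $m$ squares containing $B_0$. The number of choices for the tiling and $I$ is therefore at most $R^2(CR^2)^m$.

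Fix such a choice. For a square $D$ let $I_D$ be the set of blocks of $I$ in $D$. Let $U_D$ count the long vertices of its core which are connected within the core to a block of $I_D$. All vertices of $K$ are long, and $K$ is too large to lie in a single core. Hence
\begin{equation}\label{eq:sumU}
\sum_DU_D\ge(1-12b/R)xs .
\end{equation}
The variable $U_D$ is increasing and depends only on edges within distance $7L$ of the core. By the domain Markov property and Lemma \ref{lem:mix}(c),
\[
\phi\Big[\prod_De^{tU_D/s}\Big]\le\prod_{D:I_D\ne\emptyset}2\phi[e^{tU_D/s}]\le\prod_{D:I_D\neq\emptyset}2\cZ^{|I_D|}\le(2\cZ)^m .
\]
For the second inequality, go through the blocks of $I_D$ in order, and reveal all clusters which meet the current block. By (E), the number of new long vertices of the core found at each step is, conditionally on the past, stochastically dominated by $U$.

Markov's inequality applied to \eqref{eq:sumU} now gives
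\[
G(x)/2\le R^2(CR^2\cZ)^m\exp\big(-t(1-12b/R)x\big).
\]
Letting $x\to\infty$, we obtain $(C/R)\log(CR^2\cZ)\ge t-\lambda-C/\sqrt R$. This proves \eqref{eq:Z}.

By Lemma \ref{lem:V} there is an integer constant $C_1$ with $\phi[e^{(t+1)U/s}]\le e^{C_1R^2}$. The event $\{U\ge C_1R^2s\}$ therefore contributes at most $1$ to $\cZ$. If $\phi(U\ge ys)\le e^{-ty}$ held for all integers $y\in[b,C_1R^2]$, we would get
\[
\cZ\le e^{tb}+C_1R^2e^t+1\le e^{C\sqrt R}.
\]
For large $A$ this contradicts \eqref{eq:Z}. Hence $\phi(U\ge ys)>e^{-ty}$ for some such $y$. On $O_L$, all the vertices counted by $U$ belong to one cluster, so $G(y)\ge ce^{-ty}$ by the FKG inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tail}]
Only the lower bound remains. Take $R=\lceil x^{2/5}\rceil$, and let $y$ be given by Lemma \ref{lem:scale}. For large $x$, Lemma \ref{lem:glue} applies to $y$ with $j=\lceil x/y\rceil$, and
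\[
-\log G(x)\le\Big(\frac xy+1\Big)\Big(\Big(\lambda+\frac A{\sqrt R}\Big)y+C\log y\Big)\le\lambda x+Cx^{4/5}\log x .
\]
The bounds for $F$ follow from \eqref{eq:FG}.
\end{proof}

\section{Ratio estimates}\label{sec:ratio}

Proposition \ref{prop:tail} is enough for a law of large numbers. The fluctuations require the following finer result.

\begin{proposition}\label{prop:ratio}
For $x\ge x_0$ and $0\le u\le1$,
\[
\Big|\frac{F(x+u)}{F(x)}-e^{-\lambda u}\Big|\le C(x^{-c}+L^{-c}).
\]
\end{proposition}

Throughout this section,
\[
r=\lceil Lx^{-1/50}\rceil,\qquad \eta=r/L\in[x^{-1/50},\,x^{-1/50}+L^{-1}].
\]
Since $x$ and $L$ are large, we may assume that $\eta$ is smaller than any given constant. In particular the boxes $\La_{18r}(Lz)$, $z\in\Z^2$, are disjoint. On $O_{6r}(Lz)$, let $\Gamma_z$ be the outermost circuit which realizes this event. We call $z$ a \emph{mark} of the cluster $K$ if $\Gamma_z$ exists and lies in $K$. As $\Gamma_z$ meets $B_z$, a cluster has at most $N(K)$ marks. We begin with the pattern theorem.

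\begin{lemma}\label{lem:pattern}
There is a constant $c_2\in(0,1/2)$ such that, with $j=\lceil c_2\eta^\alpha x\rceil$,
\[
H[K\text{ is $x$-regular and has fewer than $j$ marks}]\le4e^{-j}G(x).
\]
\end{lemma}

\begin{proof}
Call a cluster \emph{poor} if it meets $B_0$, is $x$-regular and has fewer than $j$ marks. For $S\subset\Z^2$ with $|S|=j$, let $\Delta_S=\bigcup_{z\in S}\La_{12L}(Lz)$. This set meets at most $625j$ blocks. Say that $S$ is \emph{admissible} for $K$ if $K$ meets $B_z$ for every $z\in S$, and the clusters other than $K$ which meet $\Delta_S$ together meet at most $C_2j$ blocks.

Condition on a given poor $K$ being a cluster. By (E), Lemma \ref{lem:N} and Markov's inequality, we can fix $C_2$ so that each $S$ satisfying the first requirement is admissible with probability at least $1/2$. Take $c_2$ so small that $(C_2+1)j<\beta x$. Then a set $S$ is admissible for at most one poor cluster. If $P_S$ is the event that there is one, we obtain
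\begin{equation}\label{eq:count1}
\frac12\binom{\lceil\beta x\rceil}{j}H[K\text{ is poor}]\le\sum_S\phi(P_S).
\end{equation}

We now insert marks at the points of $S$. Let
\[
E_z=O_{6r}(Lz)\cap O_L(Lz)\cap\{\La_r(Lz)\lra\partial\La_{3L}(Lz)\},\qquad E_S=\bigcap_{z\in S}E_z .
\]
By \eqref{eq:circ}, Lemma \ref{lem:arm}, the FKG inequality and Lemma \ref{lem:mix}(a), the event $E_z$ has probability at least $c\eta^\alpha$ under the free measure on $\La_{12L}(Lz)$. So $E_S$ has probability at least $(c\eta^\alpha)^j$, given any configuration outside $\Delta_S$. Conditioning further on the increasing event $E_S$ increases the law inside $\Delta_S$ stochastically. There is thus a coupling $\omega\le\omega'$ such that $\omega$ has law $\phi$, the two configurations agree outside $\Delta_S$, $\omega'\in E_S$, and the law of $\omega'$ is at most $(c\eta^\alpha)^{-j}\phi$.

Suppose that $\omega\in P_S$, with poor cluster $K$, and let $K'$ be the cluster of $\omega'$ containing $K$. For $z\in S$, the cluster $K$ meets $B_z$ and leaves $\La_{3L}(Lz)$, so $E_z$ makes $z$ a mark of $K'$. We next bound the total number of marks of $K'$. There are at most $625j$ points $z$ for which $\La_{18r}(Lz)$ meets $\Delta_S$. For any other mark $z$, the circuit $\Gamma_z$ is the same in $\omega$ and $\omega'$. It lies either in $K$ or in another cluster of $\omega$ which meets $\Delta_S$. Hence $K'$ has at most $C_3j$ marks, where $C_3=C_2+626$.

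A set of at most $C_3j$ marks has at most $2^{C_3j}$ subsets. Summing over $S$ and using \eqref{eq:FG}, we get
\begin{equation}\label{eq:count2}
\sum_S\phi(P_S)\le(c\eta^\alpha)^{-j}2^{C_3j}H[|K|\ge xs]\le2(C\eta^{-\alpha})^jG(x).
\end{equation}
The constant $C$ does not depend on $c_2$. The binomial coefficient in \eqref{eq:count1} is at least $(\beta x/j)^j\ge(\beta\eta^{-\alpha}/(2c_2))^j$. The lemma follows by taking $c_2$ small.
\end{proof}

Let $\cF$ be generated by the circuits $\Gamma_z$ and by the states of all edges which are not strictly inside one of them. The event $\{\Gamma_z=\Gamma\}$ does not depend on the edges strictly inside $\Gamma$. Given $\cF$, the configurations inside the circuits are therefore independent, with wired laws. Let $Y_z$ be the number of vertices strictly inside $\Gamma_z$ which are connected to it, and put $Y_z=0$ if there is no circuit.

\begin{lemma}\label{lem:anti}
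There is a constant $c_3\in(0,1)$ such that, whenever $\Gamma_z$ exists, $\phi(Y_z\notin J\mid\cF)\ge2c_3$ for every interval $J$ of length less than $c_1s(r)$.
\end{lemma}

\begin{proof}
Take $z=0$, and let $\mu$ be the wired measure inside $\Gamma_0$. Recall that $\Gamma_0$ surrounds $\La_{12r}$. The event $A'=A_r\cap\{\La_{6r}\not\lra\partial\La_{9r}\}$ has $\mu(A')\ge c$, by \eqref{eq:Ar} and \eqref{eq:circ}. The increasing event $E=\{\La_r\lra\Gamma_0\}$ has $\mu(E)\ge\phi(\La_r\lra\partial\La_{18r})\ge c$.

Couple $\omega\le\omega'$ with laws $\mu$ and $\mu(\cdot\mid E)$. If $\omega\in A'$, the vertices counted in $A_r$ are connected to $\Gamma_0$ in $\omega'$ but not in $\omega$. Then $Y_0(\omega')\ge Y_0(\omega)+c_1s(r)$, so these two values cannot both lie in $J$. Hence $\mu(A')\le(1+1/\mu(E))\,\mu(Y_0\notin J)$.
\end{proof}

We also need many of the $Y_z$ to be small compared with $s$. Let $T=C_4\eta^{-\alpha}$, where $C_4$ is chosen below, and put $w_z=\phi(Y_z>Ts(r)\mid\cF)$. Call $z$ \emph{tame} if $Y_z\le Ts(r)$ and $w_z\le c_3$, and \emph{wild} otherwise. A cluster is \emph{rich} if its number of tame marks lies in $[j/2,Mx]$.

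\begin{lemma}\label{lem:rich}
If $C_4$ is large enough, then $H[|K|\ge xs,\ K\text{ is not rich}]\le Ce^{-j}G(x)$.
\end{lemma}

\begin{proof}
Every vertex counted by $Y_z$ lies in $\La_{18r}(Lz)$ and is connected to distance $r$. So $Y_z$ is at most a sum of $18^2$ variables $V_r(Lz+u)$, with shifts $u$ that do not depend on $z$. By Lemma \ref{lem:V} and H\"older's inequality, $\phi[\exp(\sum_{z\in I}Y_z/s(r))]\le C^{|I|}$ for finite $I$. Given $\cF$, the points $z$ are wild independently, with probabilities at most $w_z/c_3$. Therefore
\[
\phi(\text{every $z\in I$ is wild})\le c_3^{-|I|}\phi\big(Y_z>Ts(r)\text{ for all }z\in I\big)\le(Ce^{-T})^{|I|}.
\]
Consider the event that some connected set of at most $Mx$ blocks containing $B_0$ has at least $j/2$ wild indices. Its probability is at most $C^xe^{-Tj/2}\le C^xe^{-C_4c_2x/2}$. By \eqref{eq:apriori}, this is at most $e^{-2x}G(x)^2$ if $C_4$ is large.

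The number of clusters of size at least $xs$ meeting $B_0$ has a bounded second moment, by \eqref{eq:geom}. By the Cauchy--Schwarz inequality, the $x$-regular clusters with at least $j/2$ wild marks thus contribute at most $Ce^{-x}G(x)$ to $H$. Together with \eqref{eq:regular} and Lemma \ref{lem:pattern}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ratio}]
Let $\cG$ be generated by $\cF$, the set of wild points, and the configurations inside the wild circuits. A cluster which has a mark and enters the inside of some $\Gamma_z$ must contain $\Gamma_z$. Changing the inside of an open circuit does not affect connections outside it. The clusters which have a mark can therefore be labelled in a $\cG$-measurable way, and their roots and marks are $\cG$-measurable. For such a cluster,
\[
Z_K:=|K|/s=b_K+\sum_{z\text{ a tame mark of }K}Y_z/s,
\]
where $b_K\ge0$ is $\cG$-measurable.

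Given $\cG$, the summands are independent. Each has its law given $\cF$, conditioned on an event of probability at least $1-c_3$. By Lemma \ref{lem:anti} and \eqref{eq:sr}, each has variance at least $c(s(r)/s)^2\ge c\eta^4$. Each takes values in $[0,\delta]$, where
\[
\delta:=Ts(r)/s\le C\eta^{2-2\alpha}.
\]
Since $\alpha<1$, we may assume that $\delta$ is smaller than any given constant.

Let $\cK$ be the $\cG$-measurable family of rich clusters which are rooted in $B_0$ and satisfy $b_K\le2x$. The other clusters contribute at most $Ce^{-j}G(x)+F(2x)$ to $F(x+u)$. Since $j\ge cx^{49/50}$, Proposition \ref{prop:tail} and \eqref{eq:FG} give
\begin{equation}\label{eq:mixture}
F(x+u)=\phi\Big[\sum_{K\in\cK}\phi(Z_K\ge x+u\mid\cG)\Big]+O(\eta F(x)).
\end{equation}
For $K\in\cK$ put $\psi_K(t)=\log\phi[e^{t(Z_K-x)}\mid\cG]$. An exponential tilt with parameter $t\in[0,\lambda+1]$ changes the law of each summand by a density bounded below by a constant. As there are at least $j/2\ge c\eta x$ summands,
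\begin{equation}\label{eq:convex}
\psi_K''(t)\ge c\eta^5x,\qquad 0\le t\le\lambda+1 .
\end{equation}
We may assume that $\eta\le\lambda/2$. Call $K$ \emph{balanced} if $\psi_K'$ has a zero in $[\lambda-\eta,\lambda+\eta]$.

\medskip\noindent{\bf Case 1: $K$ is not balanced.} Then $\psi_K$ is monotone on this interval. At the endpoint $t$ where it is smallest, \eqref{eq:convex} gives $\psi_K(t)\le\psi_K(\lambda)-c\eta^7x$. By Markov's inequality,
\[
\phi(Z_K\ge x+u\mid\cG)\le e^{-c\eta^7x}e^{-\lambda x}\phi[e^{\lambda Z_K}\mid\cG].
\]
Distinct clusters have distinct marks, so $|\cK|\le\cN$. Also $Z_K\le(M+2)x$ for $K\in\cK$. Taking $x_0$ to be an integer and using Proposition \ref{prop:tail}, we find
\[
\phi\Big[\sum_{K\in\cK}e^{\lambda Z_K}\Big]\le e^{\lambda x_0}\phi[\cN]+\sum_{x_0\le y\le(M+2)x}e^{\lambda(y+1)}F(y)\le Cx^5,
\]
where $x_0$ has the value from that proposition. Now $\eta^7x\ge x^{43/50}$ and $43/50>5/6$. By the lower bound on $F$, the clusters which are not balanced contribute $O(\eta F(x))$ to \eqref{eq:mixture}.

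\medskip\noindent{\bf Case 2: $K$ is balanced.} Let $t$ be the zero of $\psi_K'$, and let $\sigma^2=\psi_K''(t)\ge cx^{9/10}$. Under the law tilted by $t$, with expectation $\mathbb E_t$, the variable $Z_K-x$ is a sum of independent centred terms bounded by $\delta$. The sum of their third absolute moments is at most $\delta\sigma^2$. By the Berry--Esseen theorem, its distribution function is within $C\delta/\sigma$ of that of a centred Gaussian of variance $\sigma^2$. The function $g(y)=e^{-ty}\mathbf 1_{\{y\ge u\}}$ has total variation at most $2$, so
\[
\mathbb E_t\,g(Z_K-x)=\int_u^\infty\frac{e^{-ty-y^2/(2\sigma^2)}}{\sigma\sqrt{2\pi}}\,dy+O(\delta/\sigma)
=\frac{e^{-\lambda u}+O(\delta+\eta)}{t\sigma\sqrt{2\pi}} .
\]
Since $\phi(Z_K\ge x+u\mid\cG)=e^{\psi_K(t)}\mathbb E_t\,g(Z_K-x)$, comparison with $u=0$ gives
\[
\phi(Z_K\ge x+u\mid\cG)=\big(e^{-\lambda u}+O(\delta+\eta)\big)\phi(Z_K\ge x\mid\cG).
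\]

Inserting both cases into \eqref{eq:mixture}, for $u$ and for $0$, we obtain $F(x+u)=(e^{-\lambda u}+O(\delta+\eta))F(x)$. Finally, $\delta+\eta\le C(x^{-c}+L^{-c})$.
\end{proof}

\section{Proof of main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\ell=n/L=e^h$ and $\theta=h^{-c}+L^{-c}$, with $c\le1$ as in Proposition \ref{prop:ratio}. For $z\in\R$ let
\[
x_z=a_n/s+z/\lambda,\qquad \nu(z)=|\La_n|L^{-2}F(x_z).
\]
Then $|K|\ge x_zs$ is equivalent to $\zeta(|K|-a_n)\ge z$. Since $|\La_n|L^{-2}\sim4\ell^2$, Proposition \ref{prop:tail} gives \eqref{eq:main1}. The definition of $a_n$ says that $\nu(0)\le1<\nu(-\zeta)$, and $\zeta\le C/L$. By Proposition \ref{prop:ratio} we get $\nu(0)=1+O(\theta)$, and then by iteration
\begin{equation}\label{eq:nu}
\nu(z)=\exp\big(-z+O((1+|z|)\theta)\big),\qquad z\ge-h/2 .
\end{equation}
In particular, for large $n$ and $|z|\le h/10$, using also \eqref{eq:FG},
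\begin{equation}\label{eq:range}
\ell^{-1/9}\le\nu(z)\le\ell^{1/9},\qquad G(x_z)\le Ch\,\nu(z)\ell^{-2}.
\end{equation}

\noindent{\bf Step 1: decoupling.} Let $R=\lfloor\ell^{1/2}\rfloor$ and $b=\lfloor\ell^{1/4}\rfloor$. We write $\varepsilon_n$ for any bound of the form $C\exp(-c\ell^{1/4})$. Tile the plane by squares of $R\times R$ blocks, and let $D_1,\dots,D_J$ be those contained in $\La_n$. Then $J\le C\ell$. Obtain $D_i'$ and $D_i''$ from $D_i$ by removing $b$ and $2b$ outer layers of blocks. All but $O(\ell^{7/4})$ of the blocks meeting $\La_n$ lie in some $D_i''$.

Let $\Xi_i$ be the set of clusters rooted in $D_i''$ with diameter at most $bL/2$. It is determined by the edges of $D_i'$. Apply Lemma \ref{lem:mix}(c) to one square after another. Under $\phi_n$, the vector $(\Xi_i)$ is then within total variation distance $\varepsilon_n$ of a vector whose entries are independent and have their laws under $\phi$.

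Let $|z|\le h/10$. A cluster of size at least $x_zs$ which belongs to no $\Xi_i$ either meets one of the $O(\ell^{7/4})$ remaining blocks or has diameter more than $bL/2$. The existence of a cluster of either kind is an increasing event, and $\phi_n$ is dominated by $\phi$. By Lemma \ref{lem:N} and \eqref{eq:range}, its probability is at most
\begin{equation}\label{eq:lost}
C\ell^{7/4}G(x_z)+\varepsilon_n\le C\ell^{-1/8}.
\end{equation}

\noindent{\bf Step 2: one square.} Let $Q_z$ be the number of clusters in $\Xi_1$ of size at least $x_zs$. By \eqref{eq:HN}, $\phi[Q_z]=(R-4b)^2F(x_z)+O(\varepsilon_n)$. By \eqref{eq:geom}, applied to all clusters of this size that meet $D_1$, we have $\phi(Q_z\ge k)\le(R^2G(x_z))^k$. Using \eqref{eq:range}, we conclude that
\begin{equation}\label{eq:moments}
J\phi[Q_z]=\nu(z)\big(1+O(\ell^{-1/4})\big),\qquad J\phi[Q_z(Q_z-1)]\le Ch^2\nu(z)^2/\ell .
\end{equation}
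Hence $J\phi(Q_z\ge1)=\nu(z)(1+O(\ell^{-1/4}))$ as well.

\medskip\noindent{\bf Step 3: the limit laws.} Write $\widetilde W=\zeta(W_n-a_n)$. For $|z|\le h/10$, the first two steps give
\[
\phi_n(\widetilde W<z)=\big(1-\phi(Q_z\ge1)\big)^J+O(\ell^{-1/8})=e^{-\nu(z)}+O(\ell^{-1/8}).
\]
The Gumbel density at $z$ is at most $Ce^{-|z|}$. So \eqref{eq:nu} shows that $e^{-\nu(z)}=\exp(-e^{-z})+O(\theta)$ uniformly in this range. Monotonicity extends the estimate for $\phi_n(\widetilde W<z)$ to all $z$. Since the Gumbel law is continuous, \eqref{eq:main2} follows.

Now fix $z_0$. With probability tending to one, the points of the process in the theorem with second coordinate at least $z_0$ all come from the sets $\Xi_i$, and we may take these to be independent. Each contributes a point with probability $o(1)$. By \eqref{eq:moments}, the probabilities of contributing two or more points have sum $o(1)$. The squares have side $o(n)$, so for a rectangle $A\subset[-1,1]^2$ and $z\ge z_0$, the expected number of points that they contribute to $A\times[z,\infty]$ tends to $\frac14|A|e^{-z}$. The Poisson limit theorem for null arrays of point processes \cite{Kal} gives the last assertion of the theorem.

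\medskip\noindent{\bf Step 4: the moments.} For \eqref{eq:main3} it is enough to prove that $\phi_n(|\widetilde W|>z)\le Ce^{-cz}$ for $z\ge0$. For $z\le h/10$, Steps 1 and 2 and \eqref{eq:nu} give
\[
\phi_n(\widetilde W<-z)\le e^{-\nu(-z)/2}+\varepsilon_n\le Ce^{-z}.
\]
The error \eqref{eq:lost} does not enter here, since ignoring clusters can only lower the maximum. As $\widetilde W\ge-\zeta a_n\ge-3h$, the bound $Ce^{-z/30}$ follows for all $z\ge0$.

For the upper tail we dominate $\phi_n$ by $\phi$. A cluster which meets $\La_n$ is either rooted in $\La_{2n}$ or has diameter at least $n$. Hence
\[
\phi_n(\widetilde W\ge z)\le\min\big\{4\nu(z)+Ce^{-c\ell},\ C\ell^2G(x_z)\big\}.
\]
For $z\le\ell$ we use the first term and \eqref{eq:nu}. For $z>\ell$ we use the second term and \eqref{eq:apriori}. In both cases we get $Ce^{-cz}$.
\end{proof}

\section{Examples and discussion}\label{sec:examples}

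\begin{example}
For $q=2$ the scales are explicit. The correlation length is of order $(p_c-p)^{-1}$ \cite{BD2}. The critical one-arm probability is of order $r^{-1/8}$ \cite{DHN}, and it keeps this order up to the correlation length \cite[Theorem 1.4]{DM}. Take $p_n=p_c-\epsilon_n$ with $\epsilon_n\to0$ and $n\epsilon_n\to\infty$. Then $\zeta$ is of order $\epsilon_n^{15/8}$, the ratio $\zeta W_n/\log(n\epsilon_n)$ tends to $2$ in probability, and the standard deviation of $W_n$ is of order $\epsilon_n^{-15/8}$.
\end{example}

\begin{example}
Let $W_n^{(i)}$ be the size of the $i$th largest cluster. By the Poisson limit, the gaps $\zeta(W_n^{(i)}-W_n^{(i+1)})$, $i=1,\dots,k$, converge jointly to independent exponential variables with rates $1,\dots,k$. They are thus smaller than $W_n$ by a factor of order $\log(n/\xi)$. For critical percolation, in contrast, the gaps have the same order as the clusters themselves \cite{vdBC}.
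\end{example}

We end with two limitations. First, we do not identify the second term of $a_n$. It is expected that $\rho(k)e^{\zeta k}$ behaves like a power of $k$ (see \cite{Baz,HR}), which would make the error in \eqref{eq:main1} logarithmic in $h$. The limit law does not depend on this, and by \eqref{eq:main3} it can be stated with the mean and standard deviation as normalization. Second, planarity is used in an essential way, both to join clusters and to separate the inside of a circuit from its outside. Our arguments do not address the corresponding problem in dimensions three and higher.

\appendix
\section{Proofs of the auxiliary lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:mix}]
Let $D'\subset D$ be boxes and $E=\{D'\not\lra\partial D\}$. Suppose that under $\phi_D^1$ the event $E$ has probability at least $1-\varepsilon$, given any states of the edges of $D'$. On $E$, and given the cluster of $\partial D$, the remaining graph contains $D'$ and carries the free measure. So for an increasing function $f\ge0$ of the edges of $D'$,
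\begin{equation}\label{eq:app}
(1-\varepsilon)\phi_D^1[f]\le\phi_D^1[f\mathbf 1_E]\le\phi_D^0[f]\le\phi[f].
\end{equation}
Together with \eqref{eq:circ}, this proves (a).

For (b) we may assume $m\ge10$. A path from $\La_L$ to $\partial\La_{mL}$ joins $\La_L$ to $\La_L(u)$ for one of the $8m$ points $u\in L\Z^2\cap\partial\La_{mL}$. Let $g=\phi(\La_L\lra\La_L(u))$. Joining $j$ translates of this event by the circuits $O_L(iu)$ gives
\[
(cg)^j\le\phi(\La_L\lra\La_L(ju))\le|\La_L|\,\pi\big((jm-2)L\big).
\]
Letting $j\to\infty$ shows that $cg\le e^{-mL/\xi}\le e^{-m}$. Now sum over $u$ and apply (a).

For (c) we may assume that $b$ is large. A path from $D'$ to $\partial D$ meets one of at most $CR^2$ blocks $B_z$ whose distance from both sets is at least $(b/2-2)L$. With $m=\lfloor b/10\rfloor$, it joins $\La_L(Lz)$ to $\partial\La_{mL}(Lz)$, and $\La_{4mL}(Lz)\subset D\setminus D'$. By (b), \eqref{eq:app} holds with $\varepsilon=CR^2e^{-cb}$. Finally, couple the measure with any given boundary condition monotonically with $\phi_D^1$, exploring first the cluster of $\partial D$ in the wired configuration. Both configurations have the free law on the unexplored graph, so we can make them agree on $D'$ when $E$ occurs. Since $\phi$ is a mixture over boundary conditions, the total variation bound follows.
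\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:arm}]
For the first inequality we may assume $R\ge10r$, by Theorem \ref{thm:RSW}. With probability at least $c$, the top third of $\La_R$ has an open horizontal crossing and the bottom third has a dual one. The dual cluster in $\La_R$ of the latter is then bounded from above by an open horizontal crossing, which meets the vertical axis. So one of $CR/r$ boxes $\La_r(u)$ centred on this axis has an open path to $\partial\La_R(u)$ and a dual path to distance $R/2$.

By \eqref{eq:circ}, applied at geometrically growing scales, the dual path has probability at most $C(r/R)^{c'}$ for some $c'\in(0,1)$. The FKG inequality gives
\[
c\le C(R/r)\,\phi(\La_r\lra\partial\La_R)\,(r/R)^{c'},
\]
and we take $\alpha=1-c'$.

For the second inequality let $r\ge3$ and $r'=\lfloor r/3\rfloor$. The events $\{0\lra\partial\La_r\}$, $O_{r'}$ and $\{\La_{r'}\lra\partial\La_R\}$ together imply $0\lra\partial\La_R$, so the FKG inequality applies. Finite energy covers $r<3$.
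\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:V}]
Let $v_1,\dots,v_k\in\La_r$, not necessarily distinct. With $\min\emptyset=\infty$, put
\[
d_i=r\wedge\big(1\vee\min_{j\ne i}|v_i-v_j|\big),\qquad e_i=2r\wedge\big(1\vee\min_{j<i}|v_i-v_j|\big).
\]
The boxes $\La_{4\lfloor d_i/10\rfloor}(v_i)$ with $d_i\ge10$ are disjoint. By Lemmas \ref{lem:mix}(a) and \ref{lem:arm},
\begin{equation}\label{eq:arms}
\phi\big(v_i\lra\partial\La_r(v_i)\text{ for all }i\big)\le\prod_{i:d_i\ge10}C\pi(\lfloor d_i/10\rfloor)\le\prod_{i=1}^kC\pi(r)(r/d_i)^\alpha .
\end{equation}

Let $1\le u<r$. The points with $e_i>2u$ are at mutual distance more than $2u$. If such a point has $d_i\le u$, then some $v_j$ with $e_j\le2u$ lies within distance $u$ of it, and different $i$ give different $j$. Hence $\#\{i:d_i\le u\}\le2\,\#\{i:e_i\le2u\}$. Integrating against $du/u$ over $[1,r)$ gives
\[
\prod_i(r/d_i)\le\prod_i(2r/e_i)^2 .
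\]
Given $v_1,\dots,v_{i-1}$ and $y>1$, the fraction of $v_i\in\La_r$ with $(2r/e_i)^2\ge y$ is at most $Ci/y$. Since $\alpha<1$, it follows that $\sum_{v_i}(2r/e_i)^{2\alpha}\le Cr^2i^\alpha$. Summing \eqref{eq:arms} over $v_k,\dots,v_1$ in this order yields
\[
\phi[V_r(0)^k]\le(Cs(r))^k(k!)^\alpha ,
\]
and the first assertion follows.

For the second, split $I$ into its $400$ residue classes modulo $20$. Within a class the boxes $\La_{8r}(Lz)$ are disjoint, and $V_r(Lz)$ is an increasing function of the edges of $\La_{2r}(Lz)$. Apply the domain Markov property and Lemma \ref{lem:mix}(a) within each class, and H\"older's inequality across the classes.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:N}]
Group the blocks into squares of $R\times R$ blocks, where $R$ is a large constant. Call a square bad if $\La_L(Lz)\lra\partial\La_{RL}(Lz)$ for one of its blocks $B_z$. By Lemma \ref{lem:mix}(b), this has probability at most $\varepsilon=CR^2e^{-cR}$, given all edges at distance more than $5RL$ from the square. The squares connected to $B_0$ form a connected set, and all but at most $49$ of them are bad. If there are $k$ of them, then at least $(k-49)/400$ bad ones lie in a single residue class modulo $20$. This has probability at most $C^k\varepsilon^{(k-49)/400}$, which decays exponentially in $k$ once $R$ is large. Since $\cN\le R^2k$, the lemma follows.
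\end{proof}

\end{document}
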